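\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\title{A short proof of the classification of Fano blow-ups along curves
with maximal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tsukioka determined the Fano manifolds of dimension at least 4 and Picard
number 5 which are blow-ups of a projective manifold along a smooth curve.
We give a direct proof of his theorem which uses no classification of Fano
manifolds. After one further blow-down, the curve becomes a fiber of a conic
bundle with a section, and we can write down the morphism to the projective
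space explicitly. The argument also shows that 5 is the maximal value.
\end{abstract}

\section{Introduction}

Let $Y$ be a smooth complex projective variety of dimension $n\geq 4$, and let
$\pi:X\to Y$ be the blow-up along a smooth connected curve $C$, with
exceptional divisor $E$. When $X$ is a Fano manifold, Casagrande \cite{C1}
proved that $\rho(X)\leq 5$, and Tsukioka (\cite{T2} Theorem 1) found the pairs
$(Y,C)$ for which equality holds.

This note gives a short proof of these results, in the following form:

\begin{theo}\label{main}
$X$ is a Fano manifold with $\rho(X)\geq 5$ if and only if $Y$ is the blow-up
of $\PP^n$ along two points $p,q$ and a subvariety $W$ disjoint from the line
$\overline{pq}$, the curve $C$ is the strict transform of $\overline{pq}$, and
either:
\begin{enumerate}
\item $W$ is a linear subspace of dimension $n-2$, or
\item $W$ is a smooth quadric of dimension $n-2$, whose linear span contains
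neither $p$ nor $q$.
\end{enumerate}
In particular $\rho(X)=5$. No pair $(Y,C)$ belongs to both cases.
\end{theo}

\noindent{\it Remark.} The condition on the linear span does not appear in the
statement in \cite{T2}. It is needed for the ``if'' part.

\medskip

The proof in \cite{T2} combines three classifications: Casagrande's analysis of
the extremal rays which are positive on $E$ (\cite{C1} Theorem 4.2), the
classification of Fano blow-ups at a point by Bonavero, Campana and
Wi\'sniewski \cite{BCW}, and a list of nine pairs $(Y,C)$ obtained case by case
(\cite{T2} Theorem 2). Later, Casagrande, Romano and Secci treated all
extremal contractions of a divisor to a curve with $\rho(X)=5$ (\cite{CRS}
Theorem 1.8), by means of their structure theorem for Fano manifolds with
Lefschetz defect 3.

We use none of these results, and we bypass the list of nine pairs instead of
reproving it. Our starting point is Casagrande's construction of disjoint
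$\PP^1$-bundles from a minimal model program \cite{C1,C2}, whose proof is
included below. It produces two disjoint exceptional divisors $\PP^{n-1}$ in
$Y$. By contracting one of them, we reduce Theorem \ref{main} to the following
statement:

\begin{theo}\label{line}
Let $V$ be a Fano manifold of dimension $n\geq 4$ with $\rho(V)\geq 3$, and let
$D\simeq\PP^{n-1}$ be a divisor on $V$ with normal bundle $\OO(-1)$. Let
$\Gamma\subset V$ be a curve such that $D\cdot\Gamma=1$,
$-K_V\cdot\Gamma\geq 2$, and
\begin{equation}\label{star}
-K_V\cdot B\geq n-1\quad\text{for every curve $B\neq\Gamma$ meeting $\Gamma$.}
\end{equation}
Then $V$ is the blow-up of $\PP^n$ along a point $p$ and a smooth hypersurface
$W$ of degree $1$ or $2$ in a hyperplane $\Pi\not\ni p$. Moreover, $D$ is the
exceptional divisor over $p$, and $\Gamma$ is the strict transform of a line
through $p$ disjoint from $W$.
\end{theo}

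The conic bundle on $V$ which we use is familiar from \cite{BCW}, \cite{T1} and
\cite{CD}. What shortens the argument is that (\ref{star}) forces $\Gamma$ to
be a whole fiber. Then $D$ is a section, and one application of Kodaira
vanishing gives the morphism to $\PP^n$, for both cases at once.

\section{Preliminaries}

Curves are irreducible and reduced. The {\it degree} of a curve $B$ means
$-K\cdot B$. Besides the basic theorems of Mori theory \cite{KMM,KM}, we quote
two general results.

\begin{theo}[\cite{A}, \cite{W}; in this form \cite{AW} Theorem 4.1]\label{ando}
Let $\varphi:U\to T$ be a projective surjective morphism with connected fibers
from a smooth variety to a normal variety, not necessarily complete. Assume
that $-K_U$ is $\varphi$-ample and that all fibers have dimension at most $1$.
Then $T$ is smooth, and $\varphi$ is either a conic bundle or the blow-up of
$T$ along a smooth center of pure codimension $2$.
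\end{theo}

\begin{theo}[\cite{BCHM} Corollary 1.4.2; see \cite{C2} Proposition 2.4]\label{mmp}
Let $D$ be a prime divisor on a Fano manifold $X$. There is a minimal model
program $X=X_0\dashrightarrow\cdots\dashrightarrow X_k$, with extremal
contractions $\varphi_i:X_i\to T_i$ which are birational for $i<k$ and of fiber
type for $i=k$, such that $-K_{X_i}$ and the strict transform $D_i$ of $D$ are
$\varphi_i$-ample for all $i$.
\end{theo}

This is the program for $-D$ with scaling of $-K_X$. Each $X_i$ is
$\QQ$-factorial and terminal. If $\varphi_i$ is finite on $D_i$, then its
fibers have dimension at most $1$, because $D_i$ is $\varphi_i$-ample. We call
a step $i<k$ {\it special} if $\varphi_i$ is finite on $D_i$.

The next lemma and its proof are due to Casagrande (\cite{C1} Lemmas 3.8 and
3.9, \cite{C2} Lemma 2.7). The upper bound for the degree is Ishii's
(\cite{I} Lemma 1.1).

\begin{lem}\label{special}
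In Theorem \ref{mmp}, at least $\rho(X)-\rho(D)-1$ steps are special. A special
step is the blow-up of a smooth subvariety of codimension $2$ contained in
$D_{i+1}$, and $X_i\dashrightarrow X$ is an isomorphism near its exceptional
divisor. The resulting divisors $F\subset X$ are pairwise disjoint. Each is a
smooth $\PP^1$-bundle whose fiber $f$ satisfies $F\cdot f=-1$ and $D\cdot f>0$.
\end{lem}

\begin{proof}
We first note that $D_i$ meets every non-trivial fiber of $\varphi_i$. After a
flip, $D_{i+1}$ is negative on the flipped curves, so it contains them.

Consider the codimension in $N_1(X_i)$ of the span of the curves lying in
$D_i$. For $i=0$ it is at least $\rho(X)-\rho(D)$. When we push the divisor
forward by an extremal contraction, this number drops by at most one, and it
does not drop if a curve in the divisor is contracted. In particular, it is the
same for $(X_{i+1},D_{i+1})$ as for $(T_i,\varphi_i(D_i))$. Hence it can drop
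only at the special steps and at $\varphi_k$. It ends at $0$ because
$\varphi_k(D_k)=T_k$. This gives the first assertion.

Put $U_0=X$, and let $U_{i+1}\subset X_{i+1}$ be the isomorphic image of
$U_i\setminus\Exc(\varphi_i)$. We also regard the $U_i$ as a decreasing
sequence of open subsets of $X$. By the first paragraph and induction,
$X_i\setminus U_i\subset D_i$. Let $i$ be a special step and $B$ a curve
contracted by $\varphi_i$. Then $B\not\subset D_i$, so $B$ meets $U_i$. We show
that $B\subset U_i$.

Kawamata--Viehweg vanishing gives
$R^1\varphi_{i*}\OO_{X_i}=R^1\varphi_{i*}\omega_{X_i}=0$. As the fibers have
dimension at most $1$, the same holds for all quotients of these two sheaves.
Hence $H^1(\OO_B)=H^1(L)=0$, where
$L=(\omega_{X_i}\otimes\OO_B)/\text{torsion}$. So $B\simeq\PP^1$ and
$\deg L\geq -1$. If $rK_{X_i}$ is Cartier, there is a non-zero map
$L^{\otimes r}\to\OO_B(rK_{X_i})$. Therefore $-K_{X_i}\cdot B\leq 1$.

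Take a smooth projective compactification $\widehat X$ of $U_i$ which dominates
$X$ and $X_i$, and whose boundary $\widehat X\setminus U_i$ is a divisor. Let
$\Delta$ be the pull-back of $K_X$ minus that of $K_{X_i}$. No step $j$
decreases the discrepancy of a divisor, and it increases it strictly if the
center lies in $\Exc(\varphi_j)$ (\cite{KM} Lemma 3.38). For each boundary
component this happens at some $j<i$. So $\Delta$ is effective and its support
is the whole boundary. If $B\not\subset U_i$, its transforms $B_X\subset X$ and
$\widehat B\subset\widehat X$ would give
$$
-K_{X_i}\cdot B=-K_X\cdot B_X+\Delta\cdot\widehat B>1,
$$
a contradiction.

Thus $\Exc(\varphi_i)\subset U_i$, and Theorem \ref{ando} applies to
$U_i\to\varphi_i(U_i)$. The exceptional divisor $F$ lies in
$U_i\setminus U_{i+1}$, so different steps give disjoint divisors. Finally
$D\cdot f=D_i\cdot f>0$.
\end{proof}

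\section{Proof of the theorems}

There are three parts:
\begin{itemize}
\item[(A)] Theorem \ref{line} implies the ``only if'' part of Theorem
\ref{main}.
\item[(B)] Theorem \ref{line} holds.
\item[(C)] The examples (1) and (2) give Fano manifolds, and they are distinct.
\end{itemize}

\subsection{Proof of (A)}

Let $X$ be a Fano manifold as in Theorem \ref{main}, with $\rho(X)\geq 5$, and
let $e$ be a line in a fiber of the $\PP^{n-2}$-bundle $E\to C$. Since
$\rho(E)=2$, Lemma \ref{special} applied to $E$ gives two disjoint
$\PP^1$-bundles $F_1,F_2\subset X$, whose fibers satisfy $F_j\cdot f_j=-1$ and
$E\cdot f_j>0$. In particular $F_j\cap E$ is a non-empty divisor on $E$.

As $\dim(F_2\cap E)=n-2\geq 2$, some fiber of $E\to C$ contains a curve lying
in $F_2$. This curve is disjoint from $F_1$, so $F_1\cdot e=0$. In the same way
$F_2\cdot e=0$. The next claim is adapted from Section 2 of \cite{T2}.

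\begin{claim}\label{planes}
The divisors $\pi(F_1)$ and $\pi(F_2)$ are disjoint. Each is isomorphic to
$\PP^{n-1}$, has normal bundle $\OO(-1)$, and meets $C$ in one reduced point.
\end{claim}

\begin{proof}
Write $F=F_j$, $f=f_j$, and let $F\to Z$ be the $\PP^1$-bundle. Since
$F\cdot e=0$, we have $F=\pi^*\pi(F)$. This gives the disjointness, and shows
that $E\cap F$ is a finite union of fibers of $E\to C$. So $E$ is negative on
every curve in $E\cap F$.

Let $S\subset F$ be the ruled surface over any smooth curve in $Z$. The
effective divisor $E|_S$ is negative on each of its components, so they all
have negative self-intersection. A ruled surface contains at most one such
curve, and that curve is a section (\cite{H} V.2.20 and V.2.21). Hence
$E\cap F\to Z$ is bijective. It follows that $E\cap F$ is a single fiber
$P\simeq\PP^{n-2}$, and that $P\to Z$ is an isomorphism.

Write $E|_F=mP$. Intersecting with a line $e\subset P$, we get $m=1$ and
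$N_{P/F}\simeq\OO(-1)$. So $F$ is the projectivization of an extension of
$\OO(-1)$ by $\OO$ on $\PP^{n-2}$. The extension splits, so $F$ is the blow-up
of $\PP^{n-1}$ at a point, with exceptional divisor $P$. On the other hand,
$m=1$ means that the scheme $\pi(F)\cap C$ is a reduced point. Thus $\pi(F)$ is
smooth, and $F\to\pi(F)$ is the blow-down of $P$. We conclude that
$\pi(F)\simeq\PP^{n-1}$ and that $\pi(f)$ is a line, with
$\pi(F)\cdot\pi(f)=F\cdot f=-1$.
\end{proof}

The following argument comes from \cite{W} Proposition 3.5.

\begin{claim}\label{degree}
We have $-K_Y\cdot C\geq 3-n$.
\end{claim}

\begin{proof}
We may assume $-K_Y\cdot C\leq 0$. Write the class of a curve in $E$ dominating
$C$ as a positive combination of extremal curves of $X$. One of them, say $r$,
satisfies $\pi_*r\neq 0$ and $-K_Y\cdot\pi_*r\leq 0$. Since
$-\pi^*K_Y=-K_X+(n-2)E$, we get $E\cdot r<0$. So the non-trivial fibers of the
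contraction of this ray lie in $E$, and they are finite over $C$. By Theorem
\ref{ando}, such a fiber $l$ satisfies $E\cdot l=K_X\cdot l=-1$. Hence
$-K_Y\cdot\pi_*l=3-n$, and $\pi_*l$ is a positive integral multiple of $C$.
\end{proof}

By Claim \ref{planes} and Castelnuovo's contraction criterion, $\pi(F_2)$ is
the exceptional divisor of the blow-up $\sigma:Y\to V$ of a smooth projective
variety at a point $q$. Put $\tau=\sigma\circ\pi$, $D=\tau(F_1)$ and
$\Gamma=\sigma(C)$. Then $\rho(V)\geq 3$, the divisor $D\simeq\PP^{n-1}$ has
normal bundle $\OO(-1)$, the point $q$ lies in $\Gamma\setminus D$, and
$$
D\cdot\Gamma=1,\qquad -K_V\cdot\Gamma=-K_Y\cdot C+n-1\geq 2.
$$
For a curve $B\neq\Gamma$ in $V$ with strict transform
$\widetilde B\subset X$, we have
$$
-K_V\cdot B=-K_X\cdot\widetilde B+(n-2)E\cdot\widetilde B
+(n-1)F_2\cdot\widetilde B.
$$
Since $\tau^{-1}(\Gamma)=E\cup F_2$, this number is positive, and it is at
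least $n-1$ if $B$ meets $\Gamma$. The cone $\NE(V)=\tau_*\NE(X)$ is generated
by finitely many curves, so $V$ is a Fano manifold by Kleiman's criterion.

Theorem \ref{line} now describes $(V,D,\Gamma)$. As $Y$ is the blow-up of $V$
at $q\in\Gamma\setminus D$, the pair $(Y,C)$ has the required form. It remains
to see that $q\notin\Pi$ when $W$ is a quadric. Otherwise, the strict transform
in $X$ of a line in $\Pi$ through $q$ would have degree $(n+1)-(n-1)-2=0$.
\qed

\subsection{Proof of (B)}

\begin{claim}\label{conic}
We have $\rho(V)=3$, and there is a conic bundle $\mu:V\to\PP^{n-1}$ having $D$
as a section and $\Gamma$ as a fiber.
\end{claim}

\begin{proof}
Let $V=V_0\dashrightarrow\cdots\dashrightarrow V_k$ be given by Theorem
\ref{mmp} for the divisor $D$. A birational $\varphi_i$ cannot send $D_i$ to a
point, since $D_i$ would then be negative on the contracted ray. A morphism
from $\PP^{n-1}$ is either constant or finite, so by induction every step is
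special. The disjoint divisors of Lemma \ref{special} cut out disjoint
hypersurfaces on $D\simeq\PP^{n-1}$, so $k\leq 1$.

Hence $\rho(V_k)\geq 2$ and $T:=T_k$ is not a point. The surjection $D\to T$ is
therefore finite. In particular $\rho(T)=1$, $k=1$ and $\rho(V)=3$. The fibers
of $\varphi_1$ are one-dimensional, and they meet the center of $V\to V_1$ in
finite sets, because this center lies in $D_1$. So the composite $\mu:V\to T$
has one-dimensional fibers. It is a conic bundle by Theorem \ref{ando}.

Consider a fiber meeting $\Gamma$. It is connected, and its components have
degree at most $2<n-1$. By (\ref{star}), its only component is $\Gamma$. The
multiplicity is one because $-K_V\cdot\Gamma\geq 2$. So the finite morphism
$D\to T$ has degree $D\cdot\Gamma=1$, and it is an isomorphism.
\end{proof}

\begin{claim}\label{blowup}
$V$ is the blow-up of $\PP^n$ along a point $p$ and a smooth connected
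subvariety $W\not\ni p$ of codimension $2$. The divisor $D$ lies over $p$, and
$\Gamma$ is the strict transform of a line $\ell$ through $p$ disjoint from
$W$.
\end{claim}

\begin{proof}
Put $M=\mu^*\OO(1)$ and $H=M+D$, so that $H|_D$ is trivial. By Kodaira
vanishing $H^1(V,M)=0$, so $H$ has a section $s$ with no zero on $D$. Let $t$
be an equation of $D$, and let $y_1,\dots,y_n$ be the sections of $M$ defining
$\mu$. Then
$$
\beta=(s:ty_1:\dots:ty_n):V\to\PP^n
$$
is a morphism which sends $D$ to $p=(1:0:\dots:0)$. Together with $\mu$, it
defines a morphism
$$
\psi=(\beta,\mu):V\to\Bl_p(\PP^n)\subset\PP^n\times\PP^{n-1}
$$
over $\PP^{n-1}$. Since $H\cdot\Gamma=1$, it maps each smooth fiber of $\mu$
isomorphically onto the strict transform of a line through $p$. So $\psi$ is
birational, and its fibers lie in fibers of $\mu$. By Theorem \ref{ando}, it is
the blow-up along a smooth center $W$ of codimension $2$, which is non-empty
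and connected because $\rho(V)=3$.

Let $g$ be a non-trivial fiber of $\psi$. We have $D\cdot g=(H-M)\cdot g=0$ and
$g\not\subset D$, so $g$ is disjoint from $D$. As $g$ lies in a singular fiber
of $\mu$, it is also disjoint from $\Gamma$. Hence $W$ meets neither
$\psi(\Gamma)$ nor the exceptional divisor $\psi(D)$ over $p$.
\end{proof}

\begin{claim}
$W$ is a hypersurface of degree $d\leq 2$ in a hyperplane $\Pi\not\ni p$.
\end{claim}

\begin{proof}
For a line $\lambda$ through $p$, the strict transform in $V$ has degree
$2-\operatorname{length}(\lambda\cap W)$, so this length is at most $1$. Hence
the projection $(x_1:\dots:x_n)$ from $p$ embeds $W$ in $\PP^{n-1}$ as a
hypersurface, of some degree $d$. Since $H^1(\PP^{n-1},\OO(1-d))=0$, the
section $x_0|_W$ of $\OO_W(1)$ is a linear combination of $x_1,\dots,x_n$. This
relation defines a hyperplane $\Pi\supset W$ which does not contain $p$.

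Now take a line in $\Pi$ through the point $\ell\cap\Pi$, which is not on $W$.
Its strict transform meets $\Gamma$ and has degree $n+1-d$. By (\ref{star}), we
get $d\leq 2$.
\end{proof}

This proves Theorem \ref{line}.

\subsection{Proof of (C)}

Let $(Y,C)$ be as in (1) or (2), and put $d=\deg W$. On $X$, let $H$ be the
pull-back of a hyperplane, and let $F_1,F_2,G$ be the pull-backs of the
exceptional divisors of $Y$ over $p,q,W$. Then
$$
-K_X=(n-2)(H-F_1-F_2-E)+(H-F_1)+(2H-F_2-G).
$$
The three divisors in parentheses are base point free. The first two come from
the projections from $\overline{pq}$ and from $p$. For the third, choose
coordinates with $q=(1:0:\dots:0)$ and $W=\{x_0=u(x_1,\dots,x_n)=0\}$. The
ideal of $W\cup\{q\}$ is then generated by $x_0x_1,\dots,x_0x_n,u$, all of
degree at most $2$. There is a second such decomposition, with $p$ and $q$
exchanged.

Thus $-K_X$ is base point free, and a curve $B$ of degree $0$ would satisfy
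$$
H\cdot B=F_1\cdot B=F_2\cdot B=G\cdot B=-E\cdot B.
$$
The common value is positive, because $H$ is nef and these divisors generate
$\Pic(X)$. So $B$ lies in $E$ and meets $G$, which is impossible since
$E\cap G=\varnothing$. Hence $X$ is a Fano manifold, and $\rho(X)=5$.

Finally, on $\Bl_W(\PP^n)$ we have $-K=nH+\widetilde\Pi$, where
$\widetilde\Pi\simeq\PP^{n-1}$ is the strict transform of a hyperplane
containing $W$, and $-K|_{\widetilde\Pi}=\OO(n+1-d)$. Taking the two points
into account, we obtain
$$
(-K_Y)^n=n^n+\sum_{j=0}^{n-1}(n+1-d)^j\,n^{n-1-j}-2(n-1)^n.
$$
This number is different for $d=1$ and $d=2$, so the two cases are distinct.
The proof of Theorem \ref{main} is complete. \qed

\end{document}
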